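\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compactly supported solutions of ideal MHD]{A short construction of
bounded, compactly supported solutions of ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Faraco, Lindberg and
Sz\'ekelyhidi that 3-dimensional ideal magnetohydrodynamics has infinitely many
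bounded weak solutions with compact support in space-time which conserve neither
total energy nor cross helicity. The basic solution lives in a solid torus, has
a toroidal magnetic field, and takes at most twenty non-zero values in the
cylindrical frame.
\end{abstract}

\maketitle

\section{Introduction}

The equations of ideal magnetohydrodynamics (MHD) describe an incompressible,
inviscid and perfectly conducting fluid through its velocity $u$ and its
magnetic field $B$. Smooth solutions keep their \emph{total energy},
\emph{cross helicity} and \emph{magnetic helicity} constant. For weak solutions
these quantities behave differently. The known criteria for conservation of the
first two require fractional differentiability~\cite{CKS}, whereas
$u,B\in L^3_{x,t}$ is enough for the third~\cite{KL}. Faraco, Lindberg and
Sz\'ekelyhidi showed that the first two conservation laws do fail for bounded
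solutions.

\begin{thm}[{\cite[Theorem 1.1]{FLS}}]\label{t:main}
Ideal MHD in $\R^3$ admits bounded weak solutions with compact support in
space-time, with $u\not\equiv0$ and $B\not\equiv0$, which conserve neither total
energy nor cross helicity.
\end{thm}

The aim of this paper is to give an elementary proof. We obtain the more precise
statement which underlies \cite[Section 7]{FLS}, where the support and the
lengths of the Els\"asser variables $u\pm B$ are prescribed.

\begin{thm}\label{t:precise}
Let $\Omega\subset\R^3\times\R$ be non-empty, bounded and open, and let
$\alpha_+,\alpha_->0$. Then ideal MHD has uncountably many bounded weak
solutions such that
\[
\abs{u+B}=\alpha_+\one_\Omega,\qquad \abs{u-B}=\alpha_-\one_\Omega
\qquad\text{a.e.\ in }\R^3\times\R .
\]
\end{thm}

As in \cite{FLS}, the method is convex integration, in the form which De Lellis
and Sz\'ekelyhidi developed for the Euler equations~\cite{DLS09,DLS10}. The
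obstacle specific to MHD is that the electric field $E=B\times u$ satisfies
$B\cdot E=0$, and this identity survives weak limits~\cite{Tartar}. In
\cite{FLS} the iteration is therefore run on the quadric $\{B\cdot E=0\}$. This
calls for non-linear potentials, for a distinction between good and bad wave
segments, and for a study of the relative interior of a lamination convex hull.

We avoid all three by working with axisymmetric fields for which $B$ is
toroidal. Then $E$ is poloidal, so $B\cdot E=0$ follows from linear conditions.
The field lines are circles, so compact support never requires a cutoff in the
direction of $B$. Within this class we list twenty states such that any two of
them are joined by a plane wave and zero is an interior point of their convex
hull. A subsolution is a field of probability vectors on these states, and one
step of the iteration exchanges mass between two states by means of a single
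wave.

The closest earlier argument is that of Bronzi, Lopes Filho and Nussenzveig
Lopes~\cite{BLFNL}. They took fields independent of $x_3$ with $B$ vertical,
which reduces MHD to the 2D Euler equations with a passive tracer, and they used
the fact that any two states of that system with equal speed and pressure are
joined by a plane wave. H\"older continuous solutions with the same translation
symmetry were found in \cite{MNY}. Such solutions cannot have compact support in
space; see the discussion in \cite[Section 6.5]{FL}. Our construction replaces
the translations of \cite{BLFNL} by rotations. The curved field lines then exert
a tension, which we balance by the centrifugal force of a swirl. The swirl also
produces the cross helicity. The axisymmetric ansatz itself is classical, and
convex integration was applied to the axisymmetric, swirl-free Euler equations
by Brkic and Wiedemann~\cite{BW}. Solutions with finitely many states were
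constructed for the compressible Euler equations by Luo, Xie and
Xin~\cite{LXX}. Our potential is an elementary variant of the algebraic
potentials of Rai\c{t}\u{a}~\cite{Raita}, and the passage to the limit is a
Hilbert space version of the direct iteration in \cite{DLS09}. No result from
these papers is used in the proofs.

The solutions below have zero magnetic helicity, like those of \cite{FLS}. The
machinery of \cite{FLS} also leads to bounded solutions with non-zero magnetic
helicity~\cite{FLS2}, which our ansatz does not reach. H\"older continuous
solutions with non-zero magnetic helicity are constructed by more elaborate
schemes in \cite{EPP,GS}, and unbounded solutions which do not conserve it in
\cite{BBV}.

\section{The ideal MHD system}\label{s:system}

With the convention $(\nabla\cdot T)_i=\sum_j\partial_jT_{ij}$, the equations
read
\begin{align}
&\partial_tu+\nabla\cdot(u\otimes u-B\otimes B+\Pi I)=0,\label{e:mhd1}\\
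&\partial_tB+\nabla\cdot(B\otimes u-u\otimes B)=0,\label{e:mhd2}\\
&\nabla\cdot u=\nabla\cdot B=0.\label{e:mhd3}
\end{align}
We call $(u,B)\in L^\infty(\R^3\times\R;\R^3\times\R^3)$ a \emph{bounded weak
solution} if \eqref{e:mhd1}--\eqref{e:mhd3} hold in
$\mathcal D'(\R^3\times\R)$ for some total pressure $\Pi\in L^\infty$.

\subsection{Conserved quantities}
The total energy and the cross helicity at time $t$ are the integrals over
$\R^3$ of the densities
\begin{equation}\label{e:densities}
\frac{\abs u^2+\abs B^2}{2}=\frac{\abs{u+B}^2+\abs{u-B}^2}{4},
\qquad
u\cdot B=\frac{\abs{u+B}^2-\abs{u-B}^2}{4}.
\end{equation}

\subsection{The axisymmetric case}
Let $(r,\theta,z)$ be cylindrical coordinates, with orthonormal frame
$e_r,e_\theta,e_z$. We write
\[
y=(r,z,t),\qquad D=(1,2)\times(0,1)\times(0,1),\qquad
\dv F=\partial_rF_1+\partial_zF_2,
\]
and $\dv$ acts on $2\times2$ matrices row by row. Given bounded measurable
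functions $v=(v_1,v_2)$, $w$, $b$ of $y$ which vanish outside $D$, we set
\begin{equation}\label{e:ansatz}
u=v_1e_r+v_2e_z+we_\theta,\qquad B=be_\theta,\qquad \Pi=-\tfrac12\abs v^2 .
\end{equation}

We split the equations for $(v,w,b)$ into a linear system and a pointwise
constraint. Let $\mathcal S_0$ be the space of symmetric trace-free $2\times2$
matrices. The state variable is
\[
V=(m,S,f,g,G,h,H)\in
\R^2\times\mathcal S_0\times\R\times\R\times\R^2\times\R\times\R^2\cong\R^{11}.
\]
The linear system is $\LL V=0$, where $\LL$ is the $\R^5$-valued operator with
constant coefficients
\[
\LL V=\bigl(\dv m,\;\;\partial_tm+\dv S-(f,0),\;\;\partial_tg+\dv G,\;\;
\partial_th+\dv H\bigr).
\]
The constraint is expressed through the maps
\begin{align*}
\Phi(v,w,b)&=\bigl(v,\;v\otimes v-\tfrac12\abs v^2I,\;
w^2-b^2-\tfrac12\abs v^2,\;w,\;wv,\;b,\;bv\bigr),\\
N_rV&=(rm,\;rS,\;f,\;r^2g,\;r^2G,\;h,\;H).
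\end{align*}

\begin{lem}\label{l:reduction}
If $V=N_r\Phi(v,w,b)$ satisfies $\LL V=0$ in $\mathcal D'(\R^3)$, then
\eqref{e:ansatz} defines a bounded weak solution of ideal MHD.
\end{lem}

\begin{proof}
For fields of the form \eqref{e:ansatz} we have $r\nabla\cdot u=\dv(rv)$ and
$\nabla\cdot B=0$, so \eqref{e:mhd3} is the equation $\dv m=0$. If the
cylindrical components of a matrix field $T$ depend on $y$ only, then
\begin{align*}
r(\nabla\cdot T)_r&=\dv(rT_{rr},rT_{rz})-T_{\theta\theta},\\
r(\nabla\cdot T)_z&=\dv(rT_{zr},rT_{zz}),\\
r(\nabla\cdot T)_\theta&=\dv(rT_{\theta r},rT_{\theta z})+T_{r\theta}.
\end{align*}

Take first $T=u\otimes u-B\otimes B+\Pi I$. Its $(r,z)$-block is $S/r$ and
$T_{\theta\theta}=f$. Hence the $r$- and $z$-components of \eqref{e:mhd1},
multiplied by $r$, read $\partial_tm+\dv S=(f,0)$. Since $T$ is symmetric and
$(T_{\theta r},T_{\theta z})=G/r^2$, the third formula gives
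$r^2(\nabla\cdot T)_\theta=\dv G$. Thus the $\theta$-component of
\eqref{e:mhd1}, multiplied by $r^2$, reads $\partial_tg+\dv G=0$.

Take next $T=B\otimes u-u\otimes B$. It is antisymmetric, its $(r,z)$-block
vanishes, and $(T_{\theta r},T_{\theta z})=H$. Hence
$\nabla\cdot T=(\dv H)e_\theta$, and \eqref{e:mhd2} reads
$\partial_th+\dv H=0$.

These computations use only the linear expressions of $u$, $B$ and the two
matrix fields in terms of $V$. They therefore apply to mollifications of $V$ in
$y$, which solve the same linear system and are supported away from the axis.
Passing to the limit in $L^1$ justifies them in the sense of distributions.
\end{proof}

\begin{rem}
Integrating the equation for $m$ gives $\int f\,dy=0$, that is,
$\int w^2\,dy=\int(b^2+\frac12\abs v^2)\,dy$. Thus the swirl $w$ cannot be
omitted from \eqref{e:ansatz}.
\end{rem}

\section{Plane-wave analysis}\label{s:waves}

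\subsection{A constitutive set with twenty points}
Let $\alpha_\pm>0$. Fix $0<\kappa<\frac12\min\{\alpha_+,\alpha_-\}$ and put
$a_\pm=(\alpha_\pm^2-\kappa^2)^{1/2}$, so that $a_\pm>\kappa$. Let
\[
J=\{0,\tfrac{2\pi}5,\tfrac{4\pi}5,\tfrac{6\pi}5,\tfrac{8\pi}5\}
\times\{-1,1\}\times\{-1,1\}.
\]
For $j=(\phi,\sigma_+,\sigma_-)\in J$ define $v_j$, $w_j$, $b_j$ and $V_j$ by
\[
v_j=\kappa(\cos\phi,\sin\phi),\qquad w_j\pm b_j=\sigma_\pm a_\pm,\qquad
V_j=\Phi(v_j,w_j,b_j).
\]
Then
\begin{equation}\label{e:lengths}
\abs{v_j}=\kappa,\qquad \abs{v_j}^2+(w_j\pm b_j)^2=\alpha_\pm^2 .
\end{equation}
We denote the standard basis of $\R^J$ by $(\delta_j)_{j\in J}$. For
$\nu\in\R^J$ we write $\bar\nu=\sum_j\nu_jV_j$, and we set
\[
\Delta=\Bigl\{\mu\in\R^J:\ \mu_j>0\text{ for all }j,\ \sum_j\mu_j=1\Bigr\},
\qquad
\R^J_0=\Bigl\{\nu\in\R^J:\ \sum_j\nu_j=0\Bigr\}.
\]
The next lemma says that zero is an interior point of the convex hull of the
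states $V_j$.

\begin{lem}\label{l:interior}\hfill
\begin{enumerate}[\upshape (i)]
\item There exists $\mu^0\in\Delta$ with $\overline{\mu^0}=0$.
\item There exists a linear map $R\colon\R^{11}\to\R^J_0$ with
$\overline{RV}=V$ for all $V\in\R^{11}$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $V_j$ are given by
\begin{gather*}
m=\kappa(\cos\phi,\sin\phi),\qquad
S=\frac{\kappa^2}2\begin{pmatrix}\cos2\phi&\sin2\phi\\
\sin2\phi&-\cos2\phi\end{pmatrix},\qquad
f=a_+a_-\sigma_+\sigma_--\frac{\kappa^2}2,\\
g\pm h=a_\pm\sigma_\pm,\qquad
G\pm H=\kappa a_\pm\sigma_\pm(\cos\phi,\sin\phi).
\end{gather*}
The functions $e^{in\phi}$, $\abs n\le2$, are orthogonal on the five angles.
Consequently the twelve functions
\begin{equation}\label{e:twelve}
1,\ \ \sigma_+\sigma_-,\ \ \cos\phi,\ \ \sin\phi,\ \ \cos2\phi,\ \ \sin2\phi,
\ \ \sigma_\pm,\ \ \sigma_\pm\cos\phi,\ \ \sigma_\pm\sin\phi
\end{equation}
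are non-zero and mutually orthogonal in $\R^J$.

For (i) take
\[
\mu^0_j=\frac1{20}\Bigl(1+\frac{\kappa^2}{2a_+a_-}\,\sigma_+\sigma_-\Bigr).
\]
This vector lies in $\Delta$ because $a_\pm>\kappa$. The $f$-component of
$\overline{\mu^0}$ is $\kappa^2/2-\kappa^2/2=0$, and the other components vanish
by orthogonality.

For (ii) note that the constant $1$ and the eleven coordinates of $V_j$, as
functions of $j$, span the same space as \eqref{e:twelve}. They are therefore
linearly independent, so $\nu\mapsto(\sum_j\nu_j,\bar\nu)$ maps $\R^J$ onto
$\R\times\R^{11}$. Restrict a linear right inverse to $\{0\}\times\R^{11}$.
\end{proof}

\subsection{The wave cone}
At $\eta=(\xi,\tau)\in\R^2\times\R$ the principal symbol of $\LL$ is
\[
L_1(\eta)V=(\xi\cdot m,\;\;\tau m+S\xi,\;\;\tau g+\xi\cdot G,\;\;
\tau h+\xi\cdot H).
\]

\begin{lem}\label{l:cone}
For all $j,k\in J$ there exists $\eta\in\R^3\setminus\{0\}$ such that
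$L_1(\eta)\colon\R^{11}\to\R^5$ is onto and $L_1(\eta)N_r(V_j-V_k)=0$ for every
$r>0$.
\end{lem}

\begin{proof}
Choose $\xi\ne0$ orthogonal to $v_j-v_k$ and set
$\tau=-\xi\cdot v_j=-\xi\cdot v_k$. The first component of
$L_1(\eta)(V_j-V_k)$ is $\xi\cdot(v_j-v_k)=0$. Since $\abs{v_j}=\abs{v_k}$, the
remaining ones are
\[
(\tau+\xi\cdot v_j)(v_j,w_j,b_j)-(\tau+\xi\cdot v_k)(v_k,w_k,b_k)=0 .
\]
Inserting $N_r$ only multiplies these components by powers of $r$. Finally,
$L_1(\eta)$ is onto because $\xi\neq0$ and $S\mapsto S\xi$ is an isomorphism
from $\mathcal S_0$ to $\R^2$: one chooses $m$, $S$, $G$ and $H$ in turn.
\end{proof}

\section{Potentials}\label{s:potentials}

We localise the plane waves by Cramer's rule, which also takes care of the term
of order zero in $\LL$.

\begin{lem}\label{l:potential}
Suppose $L_1(\eta)$ is onto, and let $Z\in C_c^\infty(D;\R^{11})$ satisfy
$L_1(\eta)Z(y)=0$ for all $y$. Then for $\lambda\ge1$ there exist
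$W_\lambda\in C_c^\infty(D;\R^{11})$ such that
\[
\LL W_\lambda=0,\qquad \supp W_\lambda\subset\supp Z,\qquad
\norm{W_\lambda-Z\cos(\lambda\eta\cdot y)}_{L^\infty}=O(1/\lambda).
\]
\end{lem}

\begin{proof}
Write $\LL=L(\partial)$, where $L(\zeta)=L_1(\zeta)+L_0$ and $L_0$ is a constant
$5\times11$ matrix. Choose an $11\times5$ matrix $Q$ with $L_1(\eta)Q=I_5$, and
define the matrix polynomials
\[
M(\zeta)=L(\zeta)Q,\qquad
P(\zeta)=\det M(\zeta)\,I_{11}-Q\,\adj M(\zeta)\,L(\zeta).
\]
From $M\adj M=(\det M)I_5$ we get $LP=0$, and hence $\LL P(\partial)=0$. The
degree of $P$ is at most five, and its homogeneous part $P_5$ of degree five is
obtained by replacing $L$ with $L_1$ in both definitions. Thus
$P_5(\eta)=I_{11}-QL_1(\eta)$, which gives $P_5(\eta)Z=Z$. Set
\[
W_\lambda=\lambda^{-5}P(\partial)\bigl[Z\sin(\lambda\eta\cdot y)\bigr].
\]
The first two claims are immediate. In the Leibniz expansion of $W_\lambda$, the
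terms in which five derivatives fall on the sine add up to
$P_5(\eta)Z\cos(\lambda\eta\cdot y)$, and all other terms are $O(1/\lambda)$
uniformly.
\end{proof}

\section{The proof of Theorems \ref{t:main} and \ref{t:precise}}\label{s:proof}

In this section $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ denote the norm and
the inner product of $L^2(D,dy)$.

\subsection{Subsolutions}
For a map $\mu\colon D\to\R^J$ let $V[\mu](y)=N_r\overline{\mu(y)}$ if $y\in D$,
and $V[\mu](y)=0$ otherwise.

\begin{defin}
The set $X_0$ of \emph{subsolutions} consists of the maps $\mu\colon D\to\Delta$
such that $\mu-\mu^0\in C_c^\infty(D;\R^J_0)$ and $\LL V[\mu]=0$ in $\R^3$.
\end{defin}

By Lemma \ref{l:interior}(i), the constant map $\mu^0$ belongs to $X_0$.

\subsection{The main step}

\begin{prop}\label{p:step}
Let $\mu\in X_0$, let $j,k\in J$ be distinct, and let $\chi\in C_c^\infty(D)$
with $0\le\chi\le1$. Then there exist maps $\nu_\lambda$ such that
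$\mu+\nu_\lambda\in X_0$ for all large $\lambda$ and, as $\lambda\to\infty$,
\[
\nu_\lambda\rightharpoonup0\ \text{ in }L^2(D;\R^J),\qquad
\norm{\nu_\lambda}\to\norm{\chi\mu_j\mu_k}.
\]
\end{prop}

\begin{proof}
Put $\rho=\chi\mu_j\mu_k$. Take $\eta$ from Lemma \ref{l:cone} and apply Lemma
\ref{l:potential} to $Z=\rho N_r(V_j-V_k)$. With $R$ from Lemma
\ref{l:interior}(ii), define
\begin{equation}\label{e:nu}
\nu_\lambda=\rho\cos(\lambda\eta\cdot y)\,(\delta_j-\delta_k)
+RN_r^{-1}\bigl[W_\lambda-Z\cos(\lambda\eta\cdot y)\bigr].
\end{equation}
This map is smooth, takes values in $\R^J_0$ and vanishes outside $\supp\chi$.
Moreover $V[\nu_\lambda]=W_\lambda$, so that $\LL V[\mu+\nu_\lambda]=0$.

We check that $\mu+\nu_\lambda$ has positive coordinates. After the first term
of \eqref{e:nu} is added to $\mu$, the $j$-th coordinate is at least
$\mu_j(1-\mu_k)$, the $k$-th is at least $\mu_k(1-\mu_j)$, and the others are
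unchanged. On the compact set $\supp\chi$ all of them are therefore bounded
below by a positive constant independent of $\lambda$. The second term of
\eqref{e:nu} is $O(1/\lambda)$ uniformly. Hence $\mu+\nu_\lambda\in X_0$ for
large $\lambda$.

Since $\eta\ne0$, the Riemann--Lebesgue lemma gives
$\nu_\lambda\rightharpoonup0$ and
\[
\norm{\nu_\lambda}^2
=\int_D\rho^2\bigl(1+\cos(2\lambda\eta\cdot y)\bigr)\,dy+O(1/\lambda)
\to\norm\rho^2.\qedhere
\]
\end{proof}

\subsection{A solution in a solid torus}
Let $\Omega_0=\{(x,t)\in\R^3\times\R:(r,z,t)\in D\}$.

\begin{prop}\label{p:torus}
There exists a bounded weak solution with
$\abs{u\pm B}=\alpha_\pm\one_{\Omega_0}$ and
$\Pi=-\frac12\kappa^2\one_{\Omega_0}$ almost everywhere.
\end{prop}

\begin{proof}
Let $(j_n,k_n)_{n\ge0}$ be a sequence of pairs of distinct elements of $J$ in
which every such pair occurs infinitely often. Choose $\chi_n\in C_c^\infty(D)$
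with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise in $D$. Starting from $\mu^0$,
we apply Proposition \ref{p:step} repeatedly, each time with $\lambda$ large
enough, to obtain $\mu^{n+1}=\mu^n+\nu^n\in X_0$ such that
\begin{align}
&\norm{\chi_n\mu^n_{j_n}\mu^n_{k_n}}\le\norm{\nu^n}+2^{-n},\label{e:gain}\\
&\abs{\langle\nu^n,\mu^n-\mu^l\rangle}\le2^{-n}\qquad\text{for }0\le l\le n.
\label{e:orth}
\end{align}
For $l<n$ we have
$\norm{\mu^n-\mu^l}^2=\sum_{i=l}^{n-1}\bigl(\norm{\nu^i}^2
+2\langle\nu^i,\mu^i-\mu^l\rangle\bigr)$, so \eqref{e:orth} yields
\begin{equation}\label{e:pythagoras}
\Bigl|\,\norm{\mu^n-\mu^l}^2-\sum_{i=l}^{n-1}\norm{\nu^i}^2\Bigr|\le2^{2-l}.
\end{equation}
As $D$ and $\Delta$ are bounded, the case $l=0$ shows that
$\sum_i\norm{\nu^i}^2<\infty$. By \eqref{e:pythagoras} again, $(\mu^n)$ is a
Cauchy sequence in $L^2$. Its limit $\mu$ takes values in the closure of
$\Delta$. Since $V[\mu^n]\to V[\mu]$ in $L^2(\R^3)$, we have $\LL V[\mu]=0$ in
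$\mathcal D'(\R^3)$.

Fix $j\ne k$. The functions $\mu^n_j$, $\mu^n_k$ and $\chi_n$ are uniformly
bounded and converge in $L^2$, so $\chi_n\mu^n_j\mu^n_k\to\mu_j\mu_k$ in $L^2$.
Letting $n\to\infty$ in \eqref{e:gain} along the indices with
$(j_n,k_n)=(j,k)$, we find $\mu_j\mu_k=0$ a.e. It follows that
$\mu(y)=\delta_{j(y)}$ a.e.\ for a measurable map $y\mapsto j(y)\in J$.

Set $(v,w,b)(y)=(v_{j(y)},w_{j(y)},b_{j(y)})$ in $D$, and $(v,w,b)=0$ outside
$D$. Since $\Phi(0)=0$, we have $V[\mu]=N_r\Phi(v,w,b)$ a.e.\ in $\R^3$. Lemma
\ref{l:reduction} and \eqref{e:lengths} now give the claim.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:torus} with $\alpha_+=2$ and $\alpha_-=1$. The solution
is bounded and compactly supported, and the densities \eqref{e:densities} equal
$\frac54\one_{\Omega_0}$ and $\frac34\one_{\Omega_0}$. Hence total energy and
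cross helicity are positive for a.e.\ $t\in(0,1)$ and zero for a.e.\
$t\notin(0,1)$. Since $u\cdot B\ne0$ a.e.\ in $\Omega_0$, neither field is
trivial. After a shift in time, this is also a solution of the Cauchy problem
with zero initial data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:precise}]
We first exhaust $\Omega$, up to a null set, by countably many disjoint copies
$p_i+s_i\Omega_0\subset\Omega$, where $p_i\in\R^4$ and $s_i>0$. The open set
$\Omega_0$ has null boundary, and its closure lies in an open cube, of which it
fills a fraction $\gamma\in(0,1)$. Up to a null set, $\Omega$ is a disjoint
union of open dyadic cubes. Place the corresponding copy of $\Omega_0$ in each
cube and remove its closure. What is left of the cubes is an open set of measure
$(1-\gamma)\abs\Omega$. Repeating the procedure on this set, and so on, gives
the exhaustion.

Let $(u_0,B_0,\Pi_0)$ be the solution of Proposition \ref{p:torus}, and set
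\[
(u,B,\Pi)(x,t)=\sum_i(u_0,B_0,\Pi_0)\Bigl(\frac{(x,t)-p_i}{s_i}\Bigr).
\]
Every summand solves \eqref{e:mhd1}--\eqref{e:mhd3} in
$\mathcal D'(\R^3\times\R)$. At almost every point at most one summand is
non-zero, so the partial sums are uniformly bounded solutions. By dominated
convergence the full sum is a solution too. It satisfies
$\abs{u\pm B}=\alpha_\pm\one_\Omega$ and $\Pi=-\frac12\kappa^2\one_\Omega$ a.e.

Finally, $(u,B)$ determines $\nabla\Pi$ through \eqref{e:mhd1}, and
$\nabla\one_\Omega\ne0$. Thus different values of
$\kappa\in(0,\frac12\min\{\alpha_+,\alpha_-\})$ give different solutions.
\end{proof}

\begin{rem}
The vanishing of magnetic helicity can be seen directly. All the solutions above
have $B_3=0$. Hence $B=\nabla\times A$ with $A=(0,0,\psi)$ and
$\psi=\int_{-\infty}^{x_2}B_1(x_1,s,x_3,t)\,ds$, and $A\cdot B=0$ almost
everywhere.
\end{rem}

\end{document}
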